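\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diverg}{div}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

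\title{Euclidean realization of compact resistance spaces and their partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every local resistance form on a compact resistance space is a classical Dirichlet integral. The space embeds into $\R^5$ in such a way that smooth functions are dense in the domain and the form is the relaxation of $\int|\nabla\varphi|^2\,dm$ for a finite measure $m$. The measures that occur are exactly those satisfying a Morrey type inequality. No self-similarity, finite ramification or volume condition is needed. If the resistance metric is doubling, as it is on the Sierpinski carpet, then $\R^3$ suffices, and this is optimal. Elliptic and parabolic equations with abstract drift and divergence terms are shown to be limits, in energy norm, of classical equations with smooth coefficients, and in the doubling case also of equations on metric graphs. Finitely many coordinates exist for a large class of other strongly local Dirichlet forms as well. We also show that a compact metrizable space carries a resistance form, local or not, if and only if its topological dimension is at most one.
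\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kigami's resistance forms, \cite{Ki01, Ki03, Ki12}, are the common framework for analysis on p.c.f. self-similar sets, planar Sierpinski carpets, real trees and many random fractals. They are defined by axioms and usually constructed as limits of electrical networks. Neither the axioms nor the construction involves a derivative. A gradient $\partial$ can be introduced afterwards, \cite{CS03}, but its values lie in an abstract Hilbert space $\HH$. It is therefore not clear what an equation containing $\partial$ has to do with a partial differential equation in the usual sense.

Hinz and Meinert, \cite{HM}, addressed this question by approximation. For certain local resistance forms on finitely ramified sets they obtained solutions of equations with drift and divergence terms as uniform limits, along subsequences, of solutions on discrete or metric graphs. In \cite[Subsection 6.3]{HM} they asked for such results on the Sierpinski carpet, for approximations by graph-like manifolds with transparent first order terms, and for convergence in energy norm.

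In this article we show that, in suitable coordinates, the abstract calculus is the Euclidean one. Let $(\E,\F)$ be any local resistance form on a compact resistance space $X$. We prove that five generic functions from $\F$ embed $X$ into $\R^5$ and that the smooth functions of these five coordinates are dense in $\F$, Corollary \ref{C:five}. If $m$ is the sum of the energy measures of the coordinates, then
\begin{equation}\label{E:relax}
\E(f)=\inf\Big\{\varliminf_{k\to\infty}\int|\nabla\varphi_k|^2\,dm:\ \varphi_k \text{ smooth},\ \varphi_k\to f\text{ uniformly on }X\Big\},
\end{equation}
the space $\HH$ is $L^2(m)$, and $\partial$ is differentiation along a unit vector field, Theorem \ref{T:dirichlet}. This leads to our main result, Theorem \ref{T:main}: up to homeomorphism, the local resistance forms on compact spaces are precisely the Dirichlet integrals of those compactly supported finite measures on $\R^5$ that satisfy a Morrey type inequality. If the resistance metric is doubling, we show that maps into finite polygons are dense in energy, Theorem \ref{T:polygon}. It follows that three coordinates are enough, Corollary \ref{C:three}.

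Mollifying the coefficients now turns an abstract equation on $X$ into a classical one. Its solutions converge in energy norm, uniformly over bounded sets of $L^2$-data, Theorem \ref{T:smooth}. On doubling spaces, including the carpet, the same is true for equations on metric graphs, Theorem \ref{T:graphs}. Our approximating spaces are weighted flat tori and graphs that are quotients of $X$, so they differ in kind from the graph-like manifolds and subgraphs envisaged in \cite{HM}.

Two of the results go beyond local resistance forms. Theorem \ref{T:top} characterizes the topological spaces that carry a resistance form. Theorem \ref{T:whitney} is an embedding theorem of Whitney type for strongly local Dirichlet forms, and it applies for instance to generalized Sierpinski carpets in all dimensions.

The model for \eqref{E:relax} is the harmonic Sierpinski gasket. Building on \cite{Ku89}, Kigami embedded the gasket into the plane by two harmonic functions and expressed its energy through Euclidean gradients, \cite{Ki93, Ki08}; see \cite{Ka12, KZ12} for the resulting metric geometry. Teplyaev, \cite{T08}, extended this to finitely ramified sets on which harmonic functions separate points. For general Dirichlet forms Hinz and Teplyaev, \cite{HTcoord}, use coordinate sequences that may be infinite. Hino, \cite{HinoRiem}, showed that if the martingale dimension is finite, then every function of finite energy can be differentiated with respect to finitely many fixed functions. These functions need not separate points or generate the domain. To our knowledge, finite generating systems were not known for general resistance forms.

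Theorem \ref{T:dirichlet} contains the statement that the martingale dimension is one. For p.c.f. sets and point recurrent carpets this is due to Hino, see \cite{HinoDim}, and general bounds by a spectral dimension were obtained by Chen and Murugan, \cite{CM26}. The idea of applying the theorem of De Philippis and Rindler, \cite{DPR16}, to images of energy measures is due to Eriksson-Bique and Murugan, \cite{EBM25}. Relaxed Dirichlet integrals of singular measures and their tangent spaces were studied in \cite{BBS97, Zh00}, and their approximation by convolution in \cite{Zh02}. Earlier smooth approximations of particular fractals, for symmetric forms, can be found in \cite{BB99, CC24, PS18}.

To reduce the number of coordinates we use generic projections, as in the theorems of Whitney and Ma\~n\'e, \cite{Mane81}. The difficulty is that the inverse of such a projection need not be Lipschitz, so that injectivity says nothing about the domain of the form. Proposition \ref{P:projection} shows that the inverse nevertheless has finite energy. Its last step, which builds a function from path integrals, is familiar from the theory of upper gradients, \cite{AGS13, Ch99}.

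Section \ref{S:prelim} fixes notation. Section \ref{S:images} bounds the size of images of maps of finite energy. Coordinates are constructed in Section \ref{S:coordinates}, and formula \eqref{E:relax} is proved in Section \ref{S:dirichlet}. Section \ref{S:doubling} treats doubling spaces, and Section \ref{S:equations} contains the applications to equations.

\section{Resistance forms and energy measures}\label{S:prelim}

A \emph{resistance form} $(\E,\F)$ on a set $X$, \cite[Definition 2.3.1]{Ki01}, is a nonnegative symmetric bilinear form $\E$ on a vector space $\F$ of real functions on $X$ with the following properties. The space $\F$ contains the constants, $\E(f):=\E(f,f)$ vanishes exactly on them, and $\F$ modulo constants is a Hilbert space. Every function on a finite subset extends to an element of $\F$. Truncation to $[0,1]$ preserves $\F$ and does not increase $\E$. Finally, for all $x,y\in X$ the smallest constant $R(x,y)$ in
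\begin{equation}\label{E:res}
|f(x)-f(y)|^2\leq R(x,y)\,\E(f),\quad f\in\F,
\end{equation}
is finite. Then $R$ is a metric. We speak of a \emph{compact resistance space} if $(X,R)$ is compact, and we always assume that $X$ has at least two points.

In this case $\F$ is a dense subalgebra of $C(X)$ and a separable Banach space with the norm
\[\|f\|_\ast=\|f\|_{\sup}+\E(f)^{1/2}.\]
Its embedding into $C(X)$ is compact. Let $V_1\subset V_2\subset\dots$ be finite sets with dense union. There are conductances $c_k(p,q)\geq0$ such that for every $f\in C(X)$ the limit
\begin{equation}\label{E:discrete}
\E(f)=\lim_{k\to\infty}\frac12\sum_{p,q\in V_k}c_k(p,q)(f(p)-f(q))^2
\end{equation}
is monotone, and it is finite if and only if $f\in\F$. See \cite{Ki03, Ki12} for these facts.

The form is \emph{local} if $\E(f,g)=0$ whenever $f$ is constant on a neighborhood of $\supp g$. Then $X$ is connected, and $(\E,\F)$ is a strongly local regular Dirichlet form on $L^2(X,\mu)$ for every finite Borel measure $\mu$ of full support, \cite[Theorem 9.4]{Ki12}.

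The rest of this section applies to any strongly local regular Dirichlet form $(\E,\F)$ on a compact metric space $X$, see \cite{BH91, FOT94}. We write $\CC=\F\cap C(X)$, so that $\CC=\F$ for resistance forms. The energy measures $\nu_{f,g}$ and $\nu_f=\nu_{f,f}$ are normalized by $\nu_f(X)=\E(f)$. The Hilbert space $\HH$ of \cite{CS03, HM} is generated by the elements $g\cdot\partial f$ with $g\in C(X)$, $f\in\CC$, and
\[\langle g_1\cdot\partial f_1,g_2\cdot\partial f_2\rangle_\HH=\int_Xg_1g_2\,d\nu_{f_1,f_2}.\]
Bounded Borel functions act on it by multiplication. For $\Phi=(\Phi_1,\dots,\Phi_n)\in\CC^n$ we write $\E(\Phi)=\sum_i\E(\Phi_i)$ and $\nu_\Phi=\sum_i\nu_{\Phi_i}$. If $\varphi\in C^1(\R^n)$, then
\begin{equation}\label{E:chain}
\partial(\varphi\circ\Phi)=\sum_i\frac{\partial\varphi}{\partial x_i}(\Phi)\cdot\partial\Phi_i,\qquad\text{hence}\qquad\E(\varphi\circ\Phi)\leq\int_X|\nabla\varphi|^2\circ\Phi\,d\nu_\Phi.
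\end{equation}
For a scalar function $f$ the image measure $f_\ast\nu_f$ is absolutely continuous, \cite[Theorem I.7.1.1]{BH91}. In particular $\nu_f$ does not charge level sets of $f$, and for $n=1$ the chain rule extends to piecewise $C^1$ functions $\varphi$.

Weak compactness in Hilbert spaces and Mazur's lemma give the following standard fact.

\begin{lemma}\label{L:weak}
Suppose that $f_k\in\CC^n$ converge uniformly to $f$ and $\sup_k\E(f_k)<+\infty$. Then $f\in\CC^n$, and $f$ is a $\|\cdot\|_\ast$-limit of convex combinations of the $f_k$. If $\varlimsup_k\E(f_k)\leq\E(f)$, then $\E(f_k-f)\to0$.
\end{lemma}

\begin{definition}
For $\Phi\in\CC^n$ let $\CC_\Phi$ be the $\|\cdot\|_\ast$-closure of $\{\varphi\circ\Phi:\varphi\in C^\infty(\R^n)\}$. We call $\Phi$ a \emph{coordinate system} if $\CC_\Phi$ is dense in $\F$ and in $C(X)$.
\end{definition}

A coordinate system is injective, hence a homeomorphism onto its image. For a resistance form the condition simply means $\CC_\Phi=\F$. By mollification, \eqref{E:chain} and Lemma \ref{L:weak}, the space $\CC_\Phi$ always contains the Lipschitz functions of $\Phi$.

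\section{Images of maps of finite energy}\label{S:images}

In this section $X$ is a compact resistance space whose form need not be local. Let $N(A,r)$ be the largest number of points in a set $A$ with mutual distances at least $r$. The upper box dimension of $A$ is $\varlimsup_{r\to0}\log N(A,r)/\log(1/r)$.

\begin{lemma}\label{L:entropy}
Let $u=(u_1,u_2,\dots):X\to\ell^2$ have components in $\F$ and $\E(u):=\sum_k\E(u_k)<+\infty$. Then
\[\lim_{r\to0}r^2N(u(X),r)=0.\]
In particular, $u(X)$ has upper box dimension at most two and zero two-dimensional Hausdorff measure.
\end{lemma}

\begin{proof}
By \eqref{E:res} the map $u$ is continuous. Let $u(x_1),\dots,u(x_N)$ have mutual distances at least $r$, and set $f_i=(r/2-|u-u(x_i)|)^+$. The sets $\{f_i>0\}$ are disjoint. If $f_i(x)>0$ and $f_j(y)>0$ with $i\neq j$, then $f_i(x)+f_j(y)\leq|u(x)-u(y)|$ by the triangle inequality. Consequently
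\[\sum_i(f_i(x)-f_i(y))^2\leq|u(x)-u(y)|^2,\quad x,y\in X.\]
By \eqref{E:discrete} we have $f_i\in\F$ and $\sum_i\E(f_i)\leq\E(u)$.

Given $\delta>0$, partition $X$ into finitely many sets of diameter at most $\delta$, say $M(\delta)$ of them. All but at most $M(\delta)$ of the points $x_i$ share their set with another point $x_j$. For such $i$ we have $f_i(x_i)=r/2$ and $f_i(x_j)=0$, so $\E(f_i)\geq r^2/(4\delta)$. Therefore
\[r^2N\leq r^2M(\delta)+4\delta\,\E(u).\]
Now let $r\to0$ and then $\delta\to0$.
\end{proof}

\begin{theorem}\label{T:top}
A compact metrizable space with at least two points carries a resistance form whose metric induces its topology if and only if its topological dimension is at most one.
\end{theorem}

\begin{proof}
Given such a form, choose functions $u_k\in\F$ that separate points and scale them so that $\sum_k\|u_k\|_\ast^2<+\infty$. Then $u=(u_k)_k$ embeds $X$ into $\ell^2$. By Szpilrajn's theorem, \cite[Theorem VII.2]{HW41}, a separable metric space of zero two-dimensional Hausdorff measure has dimension at most one. By Lemma \ref{L:entropy} this applies to $u(X)$.

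Conversely, by \cite{Lu98} every separable metrizable space has a compatible totally bounded metric whose Assouad dimension equals its topological dimension. Let $d\leq1$ be such a metric on $X$, and let $V_0\subset V_1\subset\dots$ be maximal $2^{-k}$-separated sets. The set $E_k$ of pairs $(p,q)\in V_k^2$ with $d(p,q)\leq3\cdot2^{-k}$ has at most $C2^{5k/4}$ elements. Let
\[\E(f)=\sum_{k\geq0}2^{k/2}\sum_{(p,q)\in E_k}(f(p)-f(q))^2,\qquad\F=\{f\in C(X):\E(f)<+\infty\}.\]
Functions with Lipschitz constant one have uniformly bounded energy. Suppose $2^{-k-1}<d(x,y)\leq2^{-k}$, and let $x_j,y_j\in V_j$ be nearest to $x$ and $y$. Then $(x_k,y_k)\in E_k$, and $(x_j,x_{j+1})$ and $(y_j,y_{j+1})$ belong to $E_{j+1}$. Summing over $j\geq k$ gives $|f(x)-f(y)|^2\leq Cd(x,y)^{1/2}\E(f)$. Completeness follows from this bound and Fatou's lemma, and the truncation property is clear. So $(\E,\F)$ is a resistance form with $C^{-1}d^2\leq R\leq Cd^{1/2}$.
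\end{proof}

\begin{remark}
Topological dimension one is a hypothesis of the Hodge theory in \cite{HThodge}. By Theorem \ref{T:top} it holds on every connected compact resistance space. Under doubling assumptions it also follows from known bounds on the conformal dimension, see \cite{Sa24}.
\end{remark}

\section{Finite coordinate systems}\label{S:coordinates}

\subsection{A projection theorem}

We write points of $\R^n\times\R$ as $x=(x',t(x))$, and for $v\in\R^n$ we set
\[\pi_vx=x'+t(x)v.\]

\begin{proposition}\label{P:projection}
Let $K\subset\R^n\times\R$ be compact with upper box dimension at most $D$, where $n>\max(2D,D+2)$. Let $m$ be a finite Borel measure on $K$. Then for almost every $v$ with $|v|<1$ there are $\varphi_k\in C^\infty(\R^n)$ such that
\[\varphi_k\circ\pi_v\to t\ \text{ uniformly on }K\qquad\text{and}\qquad\sup_k\int_K|\nabla\varphi_k|^2\circ\pi_v\,dm<+\infty.\]
\end{proposition}

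\begin{proof}
Choose $D<s'<s$ and $p>1$ with $s+2p<n$. The constants below do not depend on $k$.

\emph{Step 1: Good balls.} We may enlarge $m$. For each $i\geq0$ add atoms of mass $2^{-is'}$ at the points of a maximal $2^{-i}$-separated subset of $K$. The total mass remains finite, and now
\[\vartheta_x(r):=r^{-s}m(B(x,r))\to+\infty\quad\text{as }r\to0,\text{ for every }x\in K.\]
Given $k\geq1$ and $x\in K$, choose $r_0$ with $\vartheta_x(r_0)>2\sup_{r\geq1/k}\vartheta_x(r)$. Then choose $\eps\geq r_0$ with $2\vartheta_x(\eps)\geq\sup_{r\geq r_0}\vartheta_x(r)$. It follows that $\eps<1/k$ and
\begin{equation}\label{E:good}
m(B(x,r))\leq2(r/\eps)^s\,m(B(x,\eps)),\quad r\geq\eps.
\end{equation}
By compactness and Vitali's lemma there are finitely many disjoint balls $B_j=B(x_j,\eps_j)$ of this kind such that the balls $B(x_j,3\eps_j)$ cover $K$.

\emph{Step 2: Good directions.} Set
\[I_k(v)=\sum_j\int_K\mathbf 1_{\{|\pi_v(x-x_j)|\leq8\eps_j\}}\Big(\frac{|t(x)-t(x_j)|}{\eps_j}\Big)^{2p}m(dx).\]
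Suppose that $r=|x-x_j|\geq32\eps_j$ and that $|\pi_v(x-x_j)|\leq8\eps_j$ for some $|v|<1$. Then $r\leq8\eps_j+2|t(x)-t(x_j)|$, so $|t(x)-t(x_j)|\geq r/4$. All such $v$ therefore lie in a ball of radius $32\eps_j/r$. Hence, for any $x$, the integral of the $j$-th integrand over $\{|v|<1\}$ is at most $C\min\{1,(\eps_j/|x-x_j|)^{n-2p}\}$. Splitting $K$ into dyadic shells around $x_j$ and using \eqref{E:good}, we obtain
\[\int_{|v|<1}I_k(v)\,dv\leq C\sum_jm(B_j)\sum_{i\geq0}2^{i(s+2p-n)}\leq Cm(K).\]
By Fatou's lemma, $\varliminf_kI_k(v)<+\infty$ for almost every $v$.

If $\pi_vx=\pi_vy$ for distinct $x,y\in K$, then $t(x)\neq t(y)$ and $v=-(x'-y')/(t(x)-t(y))$. These $v$ form a locally Lipschitz image of a subset of $K\times K$, whose Hausdorff dimension is at most $2D<n$. So $\pi_v$ is injective on $K$ for almost every $v$.

Fix $v$ with both properties, and restrict $k$ to a subsequence along which $I_k(v)$ is bounded. Choose $G\in C_c(\R^n)$ with $G\circ\pi_v=t$ on $K$, and let $\omega$ be its modulus of continuity.

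\emph{Step 3: An estimate along paths.} Let $z_j=\pi_vx_j$ and
\[\Omega_j=\{z\in\R^n:|z-z_j|<6\eps_j,\ |G(z)-G(z_j)|<3\eps_j\}.\]
The open set $\Omega=\bigcup_j\Omega_j$ contains $\pi_v(K)$. Let $\zeta_j:\R^n\to[0,1]$ be continuous, equal to one on $B(z_j,7\eps_j)$ and zero outside $B(z_j,8\eps_j)$. The continuous function
\[g=1+\max_j\zeta_j\Big(\frac{|G-G(z_j)|}{\eps_j}\Big)^p\]
satisfies
\begin{equation}\label{E:gbound}
\int_Kg^2\circ\pi_v\,dm\leq2m(K)+2I_k(v).
\end{equation}
We claim that for every polygonal path $\gamma:[0,\ell]\to\Omega$, parametrized by arc length,
\begin{equation}\label{E:path}
|G(\gamma(\ell))-G(\gamma(0))|\leq C_p\int_\gamma g+\omega(1/k),
\end{equation}
where $C_p$ depends only on $p$.

Choose $j$ with $\gamma(0)\in\Omega_j$. If $\ell\leq\eps_j$, the left hand side is at most $\omega(1/k)$. Otherwise define, for $\sigma\in[0,1]$,
\[U(\sigma)=\eps_j^{-1}|G(\gamma(\sigma\eps_j))-G(z_j)|,\qquad Y(\sigma)=\eps_j^{-1}\int_0^{\sigma\eps_j}g(\gamma(r))\,dr.\]
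This part of the path stays in $B(z_j,7\eps_j)$, so $Y'\geq1+U^p$ and $Y(1/2)\geq1/2$. Fix $A$ with $A^p>2^p/(p-1)$. If we had $U>AY$ throughout $[1/2,1]$, then
\[\frac{A^p}2\leq\int_{1/2}^1\frac{Y'}{Y^p}\,d\sigma\leq\frac{2^{p-1}}{p-1},\]
which is false. So $U(\sigma)\leq AY(\sigma)$ for some $\sigma\in[1/2,1]$, and
\[|G(\gamma(\sigma\eps_j))-G(\gamma(0))|\leq\eps_j(U(\sigma)+3)\leq(A+6)\int_0^{\sigma\eps_j}g(\gamma(r))\,dr.\]
We repeat the argument from the point $\gamma(\sigma\eps_j)$. Every step but the last advances by at least $\min_j\eps_j/2$, so the procedure ends. Summation gives \eqref{E:path} with $C_p=A+6$.

\emph{Step 4: Conclusion.} For $z\in\Omega$ let
\[\varphi(z)=\inf_\gamma\Big\{G(\gamma(0))+C_p\int_\gamma g\Big\},\]
where $\gamma$ runs over the polygonal paths in $\Omega$ that end at $z$, including the constant path. By \eqref{E:path} we have $G-\omega(1/k)\leq\varphi\leq G$. Appending segments to paths shows that $\varphi$ is locally Lipschitz with $|\nabla\varphi|\leq C_pg$ almost everywhere. Since $g$ is continuous and $g\geq1$, a cut-off and a mollification produce $\varphi_k\in C^\infty(\R^n)$ with
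\[|\varphi_k-G|\leq\omega(1/k)+1/k\quad\text{and}\quad|\nabla\varphi_k|\leq2C_pg\quad\text{everywhere on }\pi_v(K).\]
Together with \eqref{E:gbound} this proves the proposition.
\end{proof}

\subsection{Existence of coordinates}

\begin{theorem}\label{T:whitney}
Let $(\E,\F)$ be a strongly local regular Dirichlet form on a compact metric space $X$. Let $\mathcal A$ be a Banach space that is continuously embedded in $(\CC,\|\cdot\|_\ast)$ and dense in both $\F$ and $C(X)$. Suppose that $n>\max(2D,D+2)$ and that $u(X)$ has upper box dimension at most $D$ for every $u\in\mathcal A^{n+1}$. Then the coordinate systems contain a dense $G_\delta$-subset of $\mathcal A^n$.
\end{theorem}

\begin{proof}
Fix $f\in\mathcal A$. By \eqref{E:chain} the map $\Phi\mapsto\varphi\circ\Phi$ is $\|\cdot\|_\ast$-continuous for each smooth $\varphi$. Hence the sets
\begin{equation}\label{E:open}
\mathcal O(f,\delta)=\{\Phi\in\mathcal A^n:\|f-\varphi\circ\Phi\|_\ast<\delta\text{ for some }\varphi\in C^\infty(\R^n)\},\quad\delta>0,
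\end{equation}
are open. To see that they are dense, let $\Phi\in\mathcal A^n$. Apply Proposition \ref{P:projection} to $K=(\Phi,f)(X)$ and the image $m$ of $\nu_\Phi+\nu_f$ under $(\Phi,f)$. The map $\Phi_v=\Phi+fv$ equals $\pi_v\circ(\Phi,f)$, and $\nu_{\Phi_v}\leq2(\nu_\Phi+\nu_f)$ for $|v|<1$. For almost every such $v$ the functions $\varphi_k\circ\Phi_v$ converge uniformly to $f$, and by \eqref{E:chain} their energies are bounded. Lemma \ref{L:weak} gives $f\in\CC_{\Phi_v}$. Since $v$ can be taken arbitrarily small, density follows.

Now let $f$ run through a countable subset of $\mathcal A$ that is dense in $\F$ and in $C(X)$, let $\delta=1,1/2,1/3,\dots$, and apply Baire's theorem.
\end{proof}

For resistance forms Lemma \ref{L:entropy} allows the choice $\mathcal A=\F$ and $D=2$.

\begin{corollary}\label{C:five}
For every local resistance form on a compact resistance space, the coordinate systems contain a dense $G_\delta$-subset of $\F^5$.
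\end{corollary}

\begin{examples}
Suppose that $X$ has finite upper box dimension $d$ and that, for some $\alpha\in(0,1]$, the $\alpha$-H\"older functions in $\F$ are dense in $\F$ and in $C(X)$. Then Theorem \ref{T:whitney} applies with $\mathcal A=\F\cap C^\alpha(X)$ and $D=d/\alpha$. The density holds whenever the semigroup is Feller and maps $L^2$ into $C^\alpha(X)$. This includes Brownian motion on every generalized Sierpinski carpet, \cite{BB99}, whether or not points have positive capacity.
\end{examples}

\section{Local resistance forms as Dirichlet integrals}\label{S:dirichlet}

Let $m$ be a finite Borel measure carried by a compact set $X\subset\R^n$. Let $\W$ be the closure of
\[\{(\varphi|_X,\nabla\varphi):\varphi\in C^\infty(\R^n)\}\quad\text{in}\quad C(X)\times L^2(m;\R^n),\]
and let $\mathcal N=\{\eta:(0,\eta)\in\W\}$. For $f\in C(X)$ we denote the right hand side of \eqref{E:relax} by $\E^m(f)$, and we set $\F^m=\{f\in C(X):\E^m(f)<+\infty\}$. Since $\W$ is weakly closed,
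\begin{equation}\label{E:min}
\E^m(f)=\min\Big\{\int|\xi|^2\,dm:(f,\xi)\in\W\Big\},\qquad\text{where }\min\emptyset=+\infty.
\end{equation}

We use the planar case of \cite[Corollary 1.12]{DPR16}, which goes back to Alberti, \cite{Al93}.

\begin{proposition}\label{P:DPR}
Let $\varkappa$ be a finite measure on $\R^2$ that is singular with respect to Lebesgue measure. Let $T_1,T_2\in L^1(\varkappa;\R^2)$ be such that $\diverg(T_1\varkappa)$ and $\diverg(T_2\varkappa)$ are finite measures. Then $T_1$ and $T_2$ are linearly dependent at $\varkappa$-almost every point.
\end{proposition}

\begin{theorem}\label{T:dirichlet}
Let $(\E,\F)$ be a local resistance form on a compact resistance space $X$, and let $\Phi\in\F^n$ be a coordinate system. Identify $X$ with $\Phi(X)\subset\R^n$ and set $m=\nu_\Phi$. Then $\supp m=X$, and there is a Borel unit vector field $\tau:X\to\R^n$ such that the following hold.
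\begin{enumerate}
\item[(i)] The rule $g\cdot\partial\varphi\mapsto g\,\tau\cdot\nabla\varphi$ extends to an isometric isomorphism from $\HH$ onto $L^2(m)$.
\item[(ii)] Under this identification,
\[\W=\{(f,\tau\,\partial f+\eta):f\in\F,\ \eta\in L^2(m;\R^n),\ \tau\cdot\eta=0\}.\]
\item[(iii)] We have $(\E,\F)=(\E^m,\F^m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrix $Z=(d\nu_{\Phi_i,\Phi_j}/dm)_{i,j}$ is nonnegative definite with trace one, and $\E(\varphi)=\int Z\nabla\varphi\cdot\nabla\varphi\,dm$ for smooth $\varphi$. Since nonconstant functions have positive energy, $\supp m=X$.

Let $\mathcal S$ be the space of all $\sigma\in L^2(m;\R^n)$ such that
\[\Big|\int\sigma\cdot\nabla\varphi\,dm\Big|\leq C_\sigma\sup_X|\varphi|,\quad\varphi\in C^\infty(\R^n).\]
By the product rule, $\mathcal S$ is stable under multiplication by smooth functions. We claim that any two fields $\sigma_1,\sigma_2\in\mathcal S$ are linearly dependent at $m$-almost every point.

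Suppose not. Then there are a coordinate projection $P:\R^n\to\R^2$, a Borel set $A$ with $m(A)>0$, and closed discs $U_1,U_2\subset\R^2$ with two properties: $P\sigma_i\in U_i$ on $A$, and each vector in $U_1$ is linearly independent of each vector in $U_2$. By Lemma \ref{L:entropy} the set $P(X)$ is Lebesgue null, so $\varkappa=P_\ast m$ is singular.

Let $\mathbb E$ denote conditional expectation given $P$ with respect to $m$, viewed as a function on $\R^2$. For smooth $\psi$ on $\R^n$ and $\chi$ on $\R^2$ we have
\[\int\mathbb E[\psi P\sigma_i]\cdot\nabla\chi\,d\varkappa=\int\psi\sigma_i\cdot\nabla(\chi\circ P)\,dm.\]
As $\psi\sigma_i\in\mathcal S$, the divergence of $\mathbb E[\psi P\sigma_i]\varkappa$ is a finite measure. Proposition \ref{P:DPR} gives
\[\det\big(\mathbb E[\psi P\sigma_1],\mathbb E[\psi P\sigma_2]\big)=0\quad\varkappa\text{-a.e.}\]
By approximation in $L^2(m)$ this also holds for $\psi=\mathbf 1_A$. But $\mathbb E[\mathbf 1_AP\sigma_i]/\mathbb E[\mathbf 1_A]\in U_i$ almost everywhere on $\{\mathbb E[\mathbf 1_A]>0\}$, by convexity. This contradiction proves the claim.

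Take a dense sequence in $\mathcal S$. Let $\tau(x)$ be the direction of the first member that does not vanish at $x$, or a fixed unit vector if there is none. Then every $\sigma\in\mathcal S$ is parallel to $\tau$ almost everywhere.

Let $\eta\in L^2(m;\R^n)$ with $\tau\cdot\eta=0$. If a continuous functional on $C(X)\times L^2(m;\R^n)$ annihilates $\W$, then its second component belongs to $\mathcal S$, so it also annihilates $(0,\eta)$. By the Hahn-Banach theorem $\eta\in\mathcal N$. Thus there are smooth $\varphi_k$ with $\varphi_k\to0$ uniformly on $X$ and $\nabla\varphi_k\to\eta$ in $L^2(m;\R^n)$. By \eqref{E:chain} they form a Cauchy sequence in $\F$, whose limit must be zero. Therefore $\int Z\eta\cdot\eta\,dm=0$. It follows that $Z$ vanishes on $\tau^\perp$ almost everywhere, that is, $Z=\tau\otimes\tau$.

The map in (i) is therefore isometric. Its domain is dense in $\HH$ because $\Phi$ is a coordinate system, and its range is dense in $L^2(m)$ because $|\tau|=1$.

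If $(f,\xi)\in\W$, the approximating smooth functions converge in $\F$, so $f\in\F$ and $\partial f=\tau\cdot\xi$. Conversely, for smooth $\varphi$ the field $\nabla\varphi-\tau\,\partial\varphi$ is orthogonal to $\tau$ and hence lies in $\mathcal N$. So $(\varphi,\tau\,\partial\varphi)\in\W$, and by density $(f,\tau\,\partial f)\in\W$ for all $f\in\F$. This proves (ii), and (iii) follows from \eqref{E:min}.
\end{proof}

\begin{definition}
A finite Borel measure $m$ on $\R^n$, whose support $X$ is compact and has at least two points, is called a \emph{Morrey measure} if there is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$ such that
\begin{equation}\label{E:morrey}
|\varphi(x)-\varphi(y)|^2\leq\omega(|x-y|)\int|\nabla\varphi|^2\,dm,\quad x,y\in X,\ \varphi\in C^\infty(\R^n).
\end{equation}
\end{definition}

\begin{theorem}\label{T:main}
If $m$ is a Morrey measure on $\R^n$, then $(\E^m,\F^m)$ is a local resistance form on $\supp m$ whose metric induces the Euclidean topology. Conversely, every local resistance form on a compact resistance space is carried by a homeomorphism to $(\E^m,\F^m)$ for some Morrey measure $m$ on $\R^5$.
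\end{theorem}

\begin{proof}
The second statement follows from Corollary \ref{C:five} and Theorem \ref{T:dirichlet}. Inequality \eqref{E:morrey} holds with $\omega(r)=\max\{R(x,y):|x-y|\leq r\}$.

For the first statement, note that the minimizer $\xi_f$ in \eqref{E:min} is characterized by $\xi_f\perp\mathcal N$. It is thus linear in $f$, and $\E^m(f,g)=\int\xi_f\cdot\xi_g\,dm$ is bilinear. Inequality \eqref{E:morrey} passes to $\F^m$. Together with the closedness of $\W$, it shows that $\E^m$ vanishes only on constants and that $\F^m$ is complete modulo constants. The truncation property follows by composing the $\varphi_k$ in \eqref{E:relax} with smooth $1$-Lipschitz approximations of the truncation. Smooth functions belong to $\F^m$, and testing with linear functions gives
\[m(\R^n)^{-1}|x-y|^2\leq R(x,y)\leq\omega(|x-y|).\]

It remains to check locality. Let $f$ be constant near $\supp g$; we may assume that the constant is zero. Choose a smooth $\psi$ that equals one near $\supp g$ and such that $f=0$ on $X\cap\supp\psi$. The product rule gives $(\psi f,\psi\xi_f+f\nabla\psi)\in\W$, that is, $\psi\xi_f\in\mathcal N$. In the same way $(1-\psi)\xi_g\in\mathcal N$. Hence
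\[\E^m(f,g)=\int\psi\xi_f\cdot\xi_g\,dm+\int\xi_f\cdot(1-\psi)\xi_g\,dm=0.\qedhere\]
\end{proof}

\section{Doubling resistance spaces}\label{S:doubling}

In this section $(\E,\F)$ is a local resistance form on a compact resistance space, and $(X,R)$ is \emph{doubling}: each ball can be covered by a fixed number of balls of half the radius. Examples are p.c.f. self-similar sets with regular harmonic structures and planar Sierpinski carpets. Balls are open and refer to $R$, and $\kappa B$ is the ball concentric with $B$ whose radius is $\kappa$ times as large.

\subsection{Cut-off functions}

Estimates of the following type are well known, see \cite{Ki12}. We include the short proof.

\begin{lemma}\label{L:cutoff}
There are constants $C$ and $\kappa\geq2$ such that for every ball $B=B(x,r)$ the following hold.
\begin{enumerate}
\item[(i)] There is $\chi\in\F$ with $0\leq\chi\leq1$, $\chi=1$ on $B$, $\chi=0$ outside $2B$, and $\E(\chi)\leq C/r$.
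\item[(ii)] We have $(\osc_Bf)^2\leq8r\,\nu_f(\kappa B)$ for all $f\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\neq z$ and $\rho=R(y,z)$, let $u\in\F$ satisfy $u(y)=1$, $u(z)=0$ and $\E(u)=1/\rho$. Let $u_{y,z}$ be the truncation of $2u-1/2$ to $[0,1]$. By \eqref{E:res} it equals one on $B(y,\rho/16)$ and zero on $B(z,\rho/16)$, and its energy is at most $4/\rho$.

Let $y$ run through a maximal $r/16$-separated subset of $B$. Let $z$ run through maximal $2^kr/32$-separated subsets of the shells $2^{k+1}B\setminus2^kB$, $k\geq1$. Each of these sets has boundedly many points, and $R(y,z)\geq2^{k-1}r$ in the $k$-th shell. The energy of a maximum or minimum is at most the sum of the energies, so $\chi=\max_y\min_zu_{y,z}$ satisfies (i). If all shells are empty, take $\chi=1$.

For (ii) let $y,z\in B$ and $\delta=f(y)-f(z)>0$. Set $g=(f-f(z))^+\wedge\delta$, and let $\chi$ be the function from (i) for the ball $\frac\kappa2B$. Then
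\[\delta^2\leq2r\,\E(\chi g)\leq4r\,\nu_f(\kappa B)+8C\kappa^{-1}\delta^2.\]
It suffices to take $\kappa\geq16C$.
\end{proof}

\subsection{Density of polygonal maps}

We call $f\in\F^N$ \emph{polygonal} if $f(X)$ lies in a finite union of line segments.

\begin{theorem}\label{T:polygon}
For every $N$ the polygonal maps are dense in $\F^N$.
\end{theorem}

On most small balls $f$ is close to a map into a line. We glue these maps across thin bands, after making all other functions involved locally constant on the bands.

\begin{proof}
Let $f\in\F^N$. By Lemma \ref{L:weak} it suffices to find polygonal maps arbitrarily close to $f$ in the supremum norm whose energy exceeds $\E(f)$ by arbitrarily little. We use small parameters $\theta$, $\eps$ and $r$. Constants $C$ depend only on $N$ and the doubling constant.

\emph{Step 1: Preparation.} By Corollary \ref{C:five} and Theorem \ref{T:dirichlet} (i) we may regard $\partial f$ as an element of $L^2(m;\R^N)$. Approximating its direction by continuous fields, we find a continuous $e:X\to\R^N$ with $|e|\leq1$ such that $L=e\otimes e$ satisfies
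\[\|(I-L)\partial f\|_{L^2(m;\R^N)}\leq\eps.\]
Let $\omega_L$ be the modulus of continuity of $L$.

Let $\{x_j\}_j$ be a maximal $r$-separated set, so that the balls $B_j=B(x_j,r)$ cover $X$. Color the indices with colors $1,\dots,M$, where $M\leq C$, so that centers of the same color have distance at least $5r$. By Lemma \ref{L:cutoff} there are $\chi_j\geq0$ with $\chi_j=3$ on $B_j$, $\chi_j=0$ outside $2B_j$, and $\E(\chi_j)\leq C/r$.

\emph{Step 2: Flattening.} We modify these functions in $M$ rounds. The \emph{active} functions in round $i$ are the current components of $f$ and the current $\chi_l$ of color greater than $i$. Only they are changed in that round. As we shall see, the properties $\chi_l\geq0$, $\chi_l=0$ outside $2B_l$ and $\E(\chi_l)\leq C/r$ persist.

Let $j$ have color $i$. Cover $2B_j$ by the balls $b$ of radius $\theta r$ centered at a maximal $\theta r$-separated subset of $2B_j$. Their number is at most some $n_\theta$ independent of $r$ and $j$. For $\theta\leq1/\kappa$ the balls $\kappa b$ lie in $3B_j$ and have bounded overlap. Lemma \ref{L:cutoff} (ii) gives
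\[\sum_b(\osc_bu)^2\leq C\theta r\,\nu_u(3B_j),\quad u\in\F.\]
Let $\eta=(\theta/n_\theta)^{1/2}$; we may assume $\eta\leq1/2$. The band $\{t\leq\chi_j\leq t+\eta\}$ can meet $b$ only if $t$ lies in an interval $J_b$ of length $\osc_b\chi_j+\eta$. Its image under $u$ therefore has Lebesgue measure at most $S_u(t)=\sum_b\mathbf 1_{J_b}(t)\osc_bu$. By Cauchy-Schwarz,
\[\int S_u(t)\,dt=\sum_b\osc_bu\,(\osc_b\chi_j+\eta)\leq C\theta\,(r\,\nu_u(3B_j))^{1/2}.\]
Only boundedly many active functions are nonconstant on $2B_j$. By Markov's inequality we can choose $t_j\in(1,3/2)$ such that $S_u(t_j)\leq C\theta(r\,\nu_u(3B_j))^{1/2}$ for all of them. Define the compact set
\[Z_j=\{t_j\leq\chi_j\leq t_j+\eta\}\subset2B_j.\]
For each of these $u$ let $A_{j,u}$ be a finite union of open intervals containing $u(Z_j)$. For the other active $u$ let $A_{j,u}=\emptyset$. If the intervals are chosen tightly enough, then every active $u$ satisfies
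\begin{equation}\label{E:A}
\sum_{j\text{ of color }i}|A_{j,u}|^2\leq C\theta^2r\,\E(u).
\end{equation}

Set $\alpha_{j,u}(s)=\int_0^s\mathbf 1_{A_{j,u}}$ and replace each active $u$ by
\[u^{\mathrm{new}}=u-\sum_{j\text{ of color }i}(\chi_j\wedge1)\,\alpha_{j,u}(u).\]
The summands have disjoint supports. Zeros and nonnegativity of $u$ are preserved. Near $Z_j$ we have $\chi_j\wedge1=1$, so $u^{\mathrm{new}}$ is locally constant at each point of $Z_j$. It is also locally constant at each point of a band $Z_l$ from an earlier round, because $u$ and the $\chi_j$ of color $i$ are. Moreover,
\[\partial u^{\mathrm{new}}=\Big(1-\sum_j(\chi_j\wedge1)\mathbf 1_{A_{j,u}}(u)\Big)\cdot\partial u-\sum_j\alpha_{j,u}(u)\cdot\partial(\chi_j\wedge1).\]
The first factor has values in $[0,1]$. By \eqref{E:A} it follows that
\[\E(u^{\mathrm{new}})^{1/2}\leq(1+C\theta)\,\E(u)^{1/2}\quad\text{and}\quad\sum_l\sup_{2B_l}|u^{\mathrm{new}}-u|^2\leq C\theta^2r\,\E(u).\]
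In particular, in each round a function $\chi_l$ changes by at most $C\theta$ and keeps the properties listed above.

From now on $\chi_j$ denotes the final function, and $\tilde f$ denotes the final version of $f$. If $\theta$ is small, then $\chi_j\geq2$ on $B_j$, and
\begin{equation}\label{E:ftilde}
\E(\tilde f)^{1/2}\leq(1+C\theta)\,\E(f)^{1/2},\qquad\sum_j\sup_{2B_j}|\tilde f-f|^2\leq Cr\,\E(f).
\end{equation}

\emph{Step 3: Gluing.} Let $\psi_j=(\eta^{-1}(\chi_j-t_j))^+\wedge1$ and $p_j=\psi_j\prod_{l<j}(1-\psi_l)$. Since $\psi_j=1$ on $B_j$, the $p_j$ form a partition of unity. They vanish outside $2B_j$ and satisfy $\E(p_j)\leq C\eta^{-2}r^{-1}$. With $L_j=L(x_j)$ define
\[h=\sum_jp_j\big(f(x_j)+L_j(\tilde f-f(x_j))\big).\]

We check that $h$ is polygonal. If $x$ lies in no band, then each $\psi_j$ is constantly zero or one near $x$. So one $p_j$ equals one near $x$, and there $h$ takes values in $f(x_j)+\R e(x_j)$. Otherwise let $Z_j$ be the band of smallest color containing $x$. The $\psi_l$ with $l\neq j$ of the same or a smaller color are constant near $x$, because $x\notin Z_l$. The remaining $\psi_l$ and $\tilde f$ are constant near $x$ by Step 2. So near $x$ the map $h$ is an affine function of $\psi_j$. In both cases a neighborhood of $x$ is mapped into a line, and $X$ is compact.

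To estimate $h$, set
\[g_j=(L_j-I)(f-f(x_j))+(L_j-L)(\tilde f-f).\]
Using $\sum_jp_j=1$ and $\sum_j\partial p_j=0$, we find
\[h-f=L(\tilde f-f)+\sum_jp_jg_j,\qquad\partial h=\Big(\sum_jp_jL_j\Big)\partial\tilde f+\sum_jg_j\,\partial p_j.\]
Apply Lemma \ref{L:cutoff} (ii) to the components of $(I-L_j)f$ on $2B_j$. With bounded overlap and \eqref{E:ftilde} this gives
\[\sum_j\sup_{2B_j}|g_j|^2\leq Cr\big(\eps^2+\omega_L(2\kappa r)^2\,\E(f)\big).\]
Since $\|\sum_jp_jL_j\|\leq1$, we conclude that
\[\E(h)^{1/2}\leq(1+C\theta)\,\E(f)^{1/2}+C\eta^{-1}\big(\eps+\omega_L(2\kappa r)\,\E(f)^{1/2}\big),\]
and that $\|h-f\|_{\sup}=O(r^{1/2})$. The number $\eta$ does not depend on $\eps$ or $r$. Choosing first $\theta$, then $\eps$ and finally $r$ small completes the proof.
\end{proof}

\begin{corollary}\label{C:three}
If $(X,R)$ is doubling, the coordinate systems contain a dense $G_\delta$-subset of $\F^3$. In particular, $(\E,\F)$ is the Dirichlet integral of a Morrey measure on $\R^3$.
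\end{corollary}

\begin{proof}
It suffices to show that the open sets \eqref{E:open}, with $\mathcal A=\F$ and $n=3$, are dense. Given $\Phi\in\F^3$ and $f\in\F$, approximate $(\Phi,f)$ by a polygonal map $(\Psi,g)\in\F^4$. The differences of points of its image lie in finitely many linear subspaces of $\R^4$ of dimension at most three. For almost every $v\in\R^3$ the kernel vector $(-v,1)$ of $\pi_v$ belongs to none of them. Then $\pi_v$ is bi-Lipschitz on the image, so $g$ is a Lipschitz function of $\Psi+gv$ and $g\in\CC_{\Psi+gv}$. If $\|f-g\|_\ast<\delta$, it follows that $\Psi+gv\in\mathcal O(f,\delta)$. This map can be taken arbitrarily close to $\Phi$.
\end{proof}

The number three cannot be lowered, because a nonplanar finite metric graph is a doubling local resistance space.

\section{Smooth and metric graph approximations}\label{S:equations}

Let $(\E,\F)$ be a local resistance form on a compact resistance space $X$, and let $\mu$ be a finite Borel measure of full support. Let $a$ be a Borel function with $0<\lambda\leq a\leq\Lambda$, let $b,\hat b\in\HH$, and let $c\in L^\infty(\mu)$. As in \cite{HM} we consider
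\[\Q(f,g)=\langle a\cdot\partial f,\partial g\rangle_\HH-\langle g\cdot b,\partial f\rangle_\HH-\langle f\cdot\hat b,\partial g\rangle_\HH-\langle cf,g\rangle_{L^2(\mu)},\quad f,g\in\F.\]
The embedding $\F\subset C(X)$ is compact and $C(X)\subset L^2(\mu)$ is injective. So for each $\delta>0$ there is $C_\delta$ with $\|f\|_{\sup}^2\leq\delta\E(f)+C_\delta\|f\|_{L^2(\mu)}^2$. Hence we can fix $\alpha_0$ such that
\begin{equation}\label{E:coercive}
\Q(f,f)+\alpha_0\|f\|_{L^2(\mu)}^2\geq\tfrac\lambda2\E(f)+\|f\|_{L^2(\mu)}^2,\quad f\in\F.
\end{equation}
Thus $\Q$ is a closed sectorial form on $L^2(\mu)$. We denote its generator by $\LL$.

\subsection{Equations with smooth coefficients}

Fix a coordinate system in $\F^n$, for instance with $n=5$, and use the identifications of Theorem \ref{T:dirichlet}. Then $b,\hat b\in L^2(m)$. To avoid boundary conditions we regard $X$ as a subset of a large flat torus $\mathbb T^n$. Let $\rho_\eps>0$ be the heat kernel of $\mathbb T^n$ at time $\eps$, and set
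\[a_\eps=\rho_\eps\ast(am),\quad b_\eps=\rho_\eps\ast(b\tau m),\quad\hat b_\eps=\rho_\eps\ast(\hat b\tau m),\quad c_\eps=\rho_\eps\ast(c\mu),\quad\mu_\eps=\rho_\eps\ast\mu.\]
These coefficients are smooth, and $a_\eps$ and $\mu_\eps$ are strictly positive scalar functions. So
\[\LL_\eps u=\mu_\eps^{-1}\big(\diverg(a_\eps\nabla u)+b_\eps\cdot\nabla u-\diverg(u\hat b_\eps)+c_\eps u\big)\]
is a classical elliptic operator on $\mathbb T^n$. Data and solutions are transferred by
\[J_\eps f=\mu_\eps^{-1}\,\rho_\eps\ast(f\mu)\quad\text{and}\quad S_\eps u=(\rho_\eps\ast u)|_X.\]

\begin{theorem}\label{T:smooth}
For all $\alpha\geq\alpha_0$ and $t>0$ we have
\[\lim_{\eps\to0}S_\eps(\alpha-\LL_\eps)^{-1}J_\eps=(\alpha-\LL)^{-1}\quad\text{and}\quad\lim_{\eps\to0}S_\eps e^{t\LL_\eps}J_\eps=e^{t\LL}\]
in the norm of bounded operators from $L^2(\mu)$ to $(\F,\|\cdot\|_\ast)$.
\end{theorem}

\begin{proof}
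Equip $\W$ with the equivalent Hilbert norm $\|(f,\xi)\|_\W^2=\|f\|_{L^2(\mu)}^2+\int|\xi|^2dm$ and with the form
\[\widetilde\Q_\alpha((f,\xi),(g,\zeta))=\int\big(a\,\xi\cdot\zeta-gb\,\tau\cdot\xi-f\hat b\,\tau\cdot\zeta\big)\,dm+\int(\alpha-c)fg\,d\mu.\]
By Theorem \ref{T:dirichlet} (ii) this equals
\[\Q(f,g)+\alpha\langle f,g\rangle_{L^2(\mu)}+\int a\,\xi^\perp\cdot\zeta^\perp dm,\]
where $\perp$ denotes the component orthogonal to $\tau$. So $\widetilde\Q_\alpha$ is bounded and, by \eqref{E:coercive}, coercive. If $u=(\alpha-\LL)^{-1}f$, then $\bar u=(u,\tau\,\partial u)$ satisfies
\begin{equation}\label{E:lifted}
\widetilde\Q_\alpha(\bar u,(g,\zeta))=\langle f,g\rangle_{L^2(\mu)},\quad(g,\zeta)\in\W.
\end{equation}

For $\varphi\in C^\infty(\mathbb T^n)$ and $y\in\mathbb T^n$ let $\varphi^y\in\W$ be the restriction of $(\varphi,\nabla\varphi)(\cdot+y)$ to $X$. By Fubini's theorem, all smooth $\varphi$ and $\psi$ satisfy
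\begin{align*}
\int_{\mathbb T^n}(\alpha-\LL_\eps)\varphi\;\psi\,\mu_\eps\,dx&=\int_{\mathbb T^n}\widetilde\Q_\alpha(\varphi^y,\psi^y)\,\rho_\eps(y)\,dy,\\
\int_{\mathbb T^n}J_\eps f\;\psi\,\mu_\eps\,dx&=\int_{\mathbb T^n}\langle f,\psi(\cdot+y)\rangle_{L^2(\mu)}\,\rho_\eps(y)\,dy.
\end{align*}
In particular $\alpha-\LL_\eps$ is coercive, so $u_\eps=(\alpha-\LL_\eps)^{-1}J_\eps f$ exists and is smooth. With \eqref{E:lifted} we obtain
\[\int_{\mathbb T^n}\widetilde\Q_\alpha(\bar u-u_\eps^y,\psi^y)\,\rho_\eps(y)\,dy=0,\quad\psi\in C^\infty(\mathbb T^n).\]
Take $\psi=\varphi-u_\eps$ with an arbitrary smooth $\varphi$. Jensen's inequality, coercivity and boundedness then give
\begin{equation}\label{E:cea}
\|u-S_\eps u_\eps\|_\ast^2\leq C\int\|\bar u-u_\eps^y\|_\W^2\,\rho_\eps(y)\,dy\leq C'\int\|\bar u-\varphi^y\|_\W^2\,\rho_\eps(y)\,dy,
\end{equation}
with constants independent of $\eps$, $f$ and $\varphi$. As $\eps\to0$, the last integral tends to $\|\bar u-\varphi^0\|_\W^2$, which can be made arbitrarily small.

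The embedding of $L^2(\mu)$ into the dual of $\F$ is compact. So the set of all $\bar u$ with $\|f\|_{L^2(\mu)}\leq1$ is relatively compact in $\W$, and finitely many $\varphi$ suffice for a given accuracy. This proves the first statement.

For the second we complexify. The numerical range of $\widetilde\Q_{\alpha_0}$ lies in a sector $|\arg z|\leq\vartheta<\pi/2$. Fix $\vartheta'\in(\pi/2,\pi-\vartheta)$. On the rays $\arg(\alpha-\alpha_0)=\pm\vartheta'$ we have $|\widetilde\Q_\alpha(w,w)|\geq c_0\|w\|_\W^2$ with $c_0>0$ independent of $\alpha$, and the same bound holds for the forms averaged against $\rho_\eps$. The preceding argument therefore applies to each such $\alpha$. It also shows that the operators in the first statement are bounded uniformly in $\alpha$ and $\eps$. The semigroups are the integrals of $(2\pi i)^{-1}e^{t\alpha}$ times the resolvents along these rays, so dominated convergence finishes the proof.
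\end{proof}

\subsection{Equations on metric graphs}

Let $\Psi\in\F^n$ be polygonal and nonconstant. Since $X$ is connected, $\Gamma=\Psi(X)$ is a finite connected graph with straight edges.

\begin{lemma}\label{L:graph}
The edges of $\Gamma$ can be reparametrized so that $\Gamma$ becomes a compact metric graph with length element $d\sigma$, we have $\CC_\Psi=\{\varphi\circ\Psi:\varphi\in W^{1,2}(\Gamma)\}$, and
\[\Psi_\ast\nu_{\varphi\circ\Psi}=|d\varphi/d\sigma|^2\,d\sigma,\quad\varphi\in W^{1,2}(\Gamma).\]
\end{lemma}

\begin{proof}
The measure $\nu_\Psi$ does not charge the preimages of vertices. On the preimage of an open edge, $\Psi$ is an affine function of a single function in $\F$. Hence $\Psi_\ast\nu_\Psi=w\,ds$, where $ds$ is Euclidean length and $w$ is integrable. If $\varphi$ is continuous and piecewise $C^1$ on $\Gamma$, then $\varphi\circ\Psi\in\CC_\Psi$, and the chain rule gives $\Psi_\ast\nu_{\varphi\circ\Psi}=|d\varphi/ds|^2w\,ds$.

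Suppose that $1/w$ is not integrable. Then on some edge there is a point having arbitrarily short one-sided neighborhoods $J$ with $\int_Jds/w=+\infty$. Across each such $J$ a function can rise from zero to one with energy at most one. Let it return to zero along the same edge with bounded slope, and extend it by zero. These functions $\varphi$ are not equicontinuous on $\Gamma$. But the functions $\varphi\circ\Psi$ are bounded in $\F$, hence relatively compact in $C(X)$. This is a contradiction.

So $d\sigma=ds/w$ gives each edge a finite length, and $|d\varphi/ds|^2w\,ds=|d\varphi/d\sigma|^2d\sigma$. Continuous functions are dense in $L^2(w\,ds)$, which embeds into $L^1(ds)$. Therefore the piecewise $C^1$ functions are dense in $W^{1,2}(\Gamma)$, and the lemma follows by taking closures.
\end{proof}

By Lemma \ref{L:graph} the rule $g\,d\varphi/d\sigma\mapsto(g\circ\Psi)\cdot\partial(\varphi\circ\Psi)$ defines an isometry $\iota:L^2(\Gamma,d\sigma)\to\HH$. Set $b_\Gamma=\iota^\ast b$, $\hat b_\Gamma=\iota^\ast\hat b$ and $\mu_\Gamma=\Psi_\ast\mu$. Let $a_\Gamma$ be the conditional expectation of $a$ given $\Psi$ with respect to $\nu_\Psi$. For $f\in L^2(\mu)$ let $f_\Gamma$ be its conditional expectation given $\Psi$ with respect to $\mu$. Then
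\begin{equation}\label{E:graphform}
\Q(\varphi\circ\Psi,\psi\circ\Psi)=\int_\Gamma\big(a_\Gamma\varphi'\psi'-\psi b_\Gamma\varphi'-\varphi\hat b_\Gamma\psi'\big)\,d\sigma-\int_\Gamma c_\Gamma\varphi\psi\,d\mu_\Gamma,
\end{equation}
where the derivatives refer to $\sigma$. Let $\LL_\Gamma$ be the generator of this form on $L^2(\Gamma,\mu_\Gamma)$.

\begin{theorem}\label{T:graphs}
Suppose that $(X,R)$ is doubling. There are compact metric graphs $\Gamma_k$ and continuous surjections $\Psi_k:X\to\Gamma_k$, independent of $\mu$ and of the coefficients, such that for all $\alpha\geq\alpha_0$ and $t>0$,
\[\big((\alpha-\LL_{\Gamma_k})^{-1}f_{\Gamma_k}\big)\circ\Psi_k\to(\alpha-\LL)^{-1}f\quad\text{and}\quad\big(e^{t\LL_{\Gamma_k}}f_{\Gamma_k}\big)\circ\Psi_k\to e^{t\LL}f\]
in $(\F,\|\cdot\|_\ast)$, uniformly over $\|f\|_{L^2(\mu)}\leq1$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:polygon} there are nonconstant polygonal maps $\Psi_k$ converging to a coordinate system $\Phi$. For smooth $\varphi$ we have $\varphi\circ\Psi_k\to\varphi\circ\Phi$ in $\F$. Hence $\dist(u,\CC_{\Psi_k})\to0$ for every $u\in\F$, uniformly on compact subsets of $\F$.

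Let $u=(\alpha-\LL)^{-1}f$, and let $u_k$ be the pull-back of the solution on $\Gamma_k$. By \eqref{E:graphform} the form $\Q+\alpha\langle\cdot,\cdot\rangle_{L^2(\mu)}$ vanishes on $(u-u_k,g)$ for all $g\in\CC_{\Psi_k}$. As in \eqref{E:cea} this gives $\|u-u_k\|_\ast\leq C\dist(u,\CC_{\Psi_k})$. Uniformity in $f$ and the statement for the semigroups follow as in the proof of Theorem \ref{T:smooth}.
\end{proof}

\subsection{Remarks on open questions}

We do not know whether three or four coordinates suffice without the doubling assumption. Our coordinates come from Baire's theorem, so they are not explicit and need not be harmonic, and we obtain no rates in Theorems \ref{T:smooth} and \ref{T:graphs}. The forms constructed in Theorem \ref{T:top} are not local. The spaces that carry a local form are described by Theorem \ref{T:main}, but we have no purely topological description of them.

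\end{document}
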